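\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}{Statement}[section]
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\title{A short proof of the speedup and slowdown estimates for a diffusion in a drifted Brownian potential.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of G. Faraud's estimates on the speedup and slowdown of a diffusion in a drifted Brownian potential. The two annealed estimates and the quenched speedup come from a single moment inequality, which follows from Kotani's lemma, It\^o's formula and Chebyshev's inequality for monotone functions. The quenched slowdown comes from two explicit test functions. We compute the constants and widen the ranges of validity. Two of the original statements need an additional hypothesis, as we show by counterexamples.
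\end{abstract}

\section{Introduction.}

A particle moving in a one-dimensional random medium is held back by traps. For random walks, the resulting limit laws were found by H. Kesten, M. Kozlov and F. Spitzer \cite{KKS}. We deal here with the continuous model of S. Schumacher \cite{Sch} and T. Brox \cite{Brox}.

Take a two-sided Brownian motion $W$ with $W(0)=0$, and write
$$V(x)=W_\kappa(x)=W(x)-\frac{\kappa}{2}x .$$
Given $W$, let $X$ be the diffusion whose generator and scale function are
$$\cG F=\frac12e^{V}\left(e^{-V}F'\right)',\qquad A(x)=\int_0^xe^{V(y)}dy .$$
The law of $W$ is $\cP$, with expectation $\cE$. The quenched law of $X$ started at $x$ is $P_W^x$, with expectation $E_W^x$, and we omit $x$ when it is $0$. The annealed law is $\bP=\cP\otimes P_W$. The hitting time of $v$ is $H(v)$, and $u\ll v$ means $u/v\to0$.

For $\kappa>0$ the diffusion goes to $+\infty$. For $0<\kappa<1$, the ratio $X_t/t^\kappa$ has a limit law (K. Kawazu and H. Tanaka \cite{KT}; Y. Hu, Z. Shi and M. Yor \cite{HSY}). Deviations from the typical behavior were estimated in \cite{HS} for $\kappa=0$, in \cite{Talet} for $\kappa>1$, and in \cite{FGP,BD} for random walks. The case $0<\kappa<1$ is due to G. Faraud \cite{Far}, whose five theorems we prove again below, with the same numbering. Set
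$$c_\kappa=\frac{8^\kappa\,\Gamma(1-\kappa)}{2\,\Gamma(\kappa)},\qquad I(K)=(1-\kappa)(\kappa^\kappa K)^{\frac1{1-\kappa}},$$
$$C_1=I(\kappa c_\kappa),\qquad C_2=\frac{\kappa c_\kappa}{\Gamma(1-\kappa)},\qquad C_3=I(c_\kappa).$$
Throughout, $u$ and $v$ are functions of $t$, and limits are taken as $t\to\infty$. The annealed results come first.

\begin{theorem}[Annealed speedup/slowdown]\label{as}
Let $0<\kappa<1$ and $u\to\infty$. If $u\ll t^{1-\kappa}$, then
\begin{equation}\label{as1}
\frac{-\log\bP(X_t>t^\kappa u)}{u^{1/(1-\kappa)}}\to C_1 .
\end{equation}
If $\log u\ll t^\kappa/u$, then
\begin{equation}\label{as2}
u\,\bP(X_t<t^\kappa/u)\to C_2 .
\end{equation}
Both limits also hold for $\sup_{r\le t}X_r$, and the second one then only requires $u\ll t^\kappa$.
\end{theorem}

\begin{theorem}\label{pas}
Let $0<\kappa<1$, $u\to\infty$ and $v\to\infty$. If $u\ll v^{1-\kappa}$, then
\begin{equation}\label{pas1}
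\frac{-\log\bP[H(v)<(v/u)^{1/\kappa}]}{u^{1/(1-\kappa)}}\to C_1 .
\end{equation}
With no relation between $u$ and $v$,
\begin{equation}\label{pas2}
u\,\bP[H(v)>(vu)^{1/\kappa}]\to C_2 .
\end{equation}
\end{theorem}

In a fixed environment, the speedup has the same order but a larger constant.

\begin{theorem}[Quenched speedup]\label{qs}
Let $0<\kappa<1$, $u\to\infty$ and $u\ll t^{1-\kappa}$. Then
$$\frac{-\log P_W(X_t>t^\kappa u)}{u^{1/(1-\kappa)}}\to C_3$$
in $\cP$-probability, and $\cP$-almost surely if $u^{1/(1-\kappa)}\gg\log\log t$. The same holds for $\sup_{r\le t}X_r$.
\end{theorem}

\begin{theorem}\label{pqs}
Let $0<\kappa<1$, $u\to\infty$ and $u\ll v^{1-\kappa}$. Then
$$\frac{-\log P_W[H(v)<(v/u)^{1/\kappa}]}{u^{1/(1-\kappa)}}\to C_3$$
in $\cP$-probability, and $\cP$-almost surely if $u^{1/(1-\kappa)}\gg\log\log v$.
\end{theorem}

\begin{theorem}[Quenched slowdown]\label{qsl}
Let $\kappa>0$ and $0<\nu<1\wedge\kappa$. Then $\cP$-almost surely,
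$$\lim\frac{\log(-\log P_W[H(t^\nu)>t])}{\log t}=\lim\frac{\log(-\log P_W[X_t<t^\nu])}{\log t}=\Big(1-\frac\nu\kappa\Big)\wedge\frac{\kappa}{\kappa+1}.$$
\end{theorem}

In \cite{Far} the speedup is stated with the exponent $1-\kappa-\eps$ in place of $1-\kappa$, and (\ref{pas2}) under the condition $\log u\ll v$. Our hypotheses are more restrictive in two places only. First, the almost sure speedup is claimed there without the $\log\log$ condition. Second, the condition for (\ref{as2}) is printed as $\log u\ll t^\kappa$, although the proof uses $\log u\ll v$ with $v=t^\kappa/u$. (Under the other hypothesis of \cite{Far}, $u\ll t^{1-\kappa-\eps}$, this makes a difference only if $\kappa<1/2$.) In both places the printed statement is false, and our condition has the right order.

\begin{proposition}\label{sharp}
Let $0<\kappa<1$. There is $c_0>0$ such that, for $u\to\infty$:
\begin{itemize}
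\item[(a)] if $u^{1/(1-\kappa)}\le c_0\log\log t$, the almost sure convergence fails in Theorem \ref{qs}, and in Theorem \ref{pqs} with $v=t^\kappa u$;
\item[(b)] if $t^\kappa/u\le c_0\log t$, then (\ref{as2}) fails.
\end{itemize}
\end{proposition}

The proof in \cite{Far} consists of three separate arguments. The annealed one uses a representation of $H(v)$ from \cite{HS}, the Ray-Knight theorems and Bessel bridges. The quenched speedup uses Kotani's lemma, a time change and uniform estimates on Brownian local times. The quenched slowdown uses a decomposition into valleys, a count of backtracks and Sturm-Liouville estimates. Of these tools we keep only Kotani's lemma. Our main new step is Lemma \ref{key}, which bounds the moments of $E_W[e^{-\lambda H(v)}]$ for all $v$ and $\lambda$. The first moment gives the annealed results, and the moments of order close to $0$ give the quenched speedup. The limit theorem of \cite{KT,HSY} is not used.

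Several ingredients are borrowed. Kotani's lemma was applied to the quenched speedup in \cite{HS,Far}, and the Borel-Cantelli argument on a grid in Section \ref{secqs} is in the manner of \cite{HS}. The invariant law (\ref{pi}) and the asymptotics of its mean are classical; see \cite{CGG} and its references. The growth rate of the moments in Lemma \ref{key} is known in physics as a generalized Lyapunov exponent \cite{Tex}, but we have not seen the inequality elsewhere. The two trapping strategies in Section \ref{secqsl} are those of \cite{FGP,Far}, and the bound (\ref{hardy}) is a form of the easy half of Muckenhoupt's criterion \cite{Muc}. The $\log\log$ scale also appears in A. Devulder's law of the iterated logarithm for $H$ \cite{Dev}.

The plan is the following.
\begin{itemize}
\item Section 2 contains the proofs of Theorems \ref{as} and \ref{pas}.
\item Section 3 contains the proof of Theorem \ref{qsl}.
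\item Section 4 contains the proofs of Theorems \ref{qs} and \ref{pqs}.
\item Section 5 contains the counterexamples, which the theorems do not need.
\end{itemize}
The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The annealed estimate.}

\subsection{Preliminary statements.}

Fix $\lambda>0$. Let $\psi$ be the positive increasing solution of $\cG\psi=\lambda\psi$ such that $\psi(0)=1$ and $E_W^x[e^{-\lambda H(y)}]=\psi(x)/\psi(y)$ for $x\le y$ (see \cite[\S4.6]{IM}). Put $Y_x=\psi'(x)/\psi(x)$.

\begin{statement}[Kotani's lemma, \cite{KT}]\label{kotani}
Let $\kappa\in\mathbb R$. For $v\ge0$,
$$E_W[e^{-\lambda H(v)}]=\frac1{\psi(v)}=\exp\Big(-\int_0^vY_x\,dx\Big).$$
The process $Y$ is positive and stationary, $Y_0$ depends only on $W|_{(-\infty,0]}$, and
$$dY_x=Y_x\,dW(x)+\Big(2\lambda+\frac{1-\kappa}2Y_x-Y_x^2\Big)dx .$$
\end{statement}

Indeed, $Y_x$ is a fixed functional of the increments of $W$ to the left of $x$. By It\^o's formula, the equation $(e^{-V}\psi')'=2\lambda e^{-V}\psi$ reads
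\begin{equation}\label{linear}
d\psi=\psi'\,dx,\qquad d\psi'=\psi'\,dW+\Big(2\lambda\psi+\frac{1-\kappa}2\psi'\Big)dx,
\end{equation}
and the equation for $Y$ follows.

Let $\cL$ be the generator of $Y$. Like every stationary one-dimensional diffusion, $Y$ is reversible, and its law is its normalized speed measure
\begin{equation}\label{pi}
\pi(dy)=Z^{-1}y^{-\kappa-1}e^{-2y-4\lambda/y}\,dy,\qquad y>0 .
\end{equation}
This law has moments of all real orders. Since (\ref{linear}) is a linear equation with constant coefficients, $\psi(v)\ge1$ also has moments of all orders, locally bounded in $v\ge0$.

Write $\psi=\varphi_0+Y_0\varphi_1$, where $\varphi_0$ and $\varphi_1$ solve $\cG\varphi=\lambda\varphi$ with $(\varphi(0),\varphi'(0))$ equal to $(1,0)$ and $(0,1)$. On $[0,\infty)$ they are nonnegative and independent of $Y_0$. For real $q$ set $G_v(y)=\cE[(\varphi_0(v)+y\varphi_1(v))^q]$. This function of $y$ increases if $q>0$ and decreases if $q<0$. As $\psi(v)=\exp\int_0^vY$, reversibility gives
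\begin{equation}\label{G}
\cE[\psi(v)^q\mid Y_0]=G_v(Y_0),\qquad \cE[\psi(v)^q\mid Y_v]=G_v(Y_v).
\end{equation}

We shall use Chebyshev's inequality in the following form. Under any probability on the line, two monotone functions have nonnegative covariance if they vary in the same direction, and nonpositive covariance otherwise.

Now let $0<\kappa<1$. Let $\gamma$ and $\gamma'$ be standard gamma variables with parameters $\kappa$ and $1-\kappa$, independent of each other and of $W$.

\begin{statement}[Dufresne, \cite{Duf}]\label{duf}
The variable $A(\infty)$ has the law of $2/\gamma$.
\end{statement}

For $q<\kappa$ and $y\ge0$, define
$$h_q(y)=\cE\big[(1+2y/\gamma)^q\big],\qquad b(q)=\cE\big[(1+\gamma'/\gamma)^q\big].$$
The function $h_q$ is continuous, with $h_q(0)=1$ and $h_q(y)\le C(1+y)$. Since $\gamma/(\gamma+\gamma')$ has the beta law with parameters $\kappa$ and $1-\kappa$, we have $b(-1)=\kappa$, and $b(q)\to1$ as $q\to0$.

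The next three lemmas are proved in Section \ref{lemmas}.

\begin{lemma}[moment inequality]\label{key}
For all $q<\kappa$, $\lambda>0$ and $v\ge0$,
$$\cE[\psi(v)^q]\le\exp\Big(qv\,\frac{\pi(yh_q)}{\pi(h_q)}\Big).$$
\end{lemma}

\begin{lemma}[inversion of Laplace transforms]\label{taub}
Let $\zeta=\zeta_t$ be nonnegative random variables, and let $K>0$.
\begin{itemize}
\item[(i)] If $s\to\infty$ and $-s^{-1}\log E[e^{-\theta s\zeta}]\to K\theta^\kappa$ for every $\theta>0$, then $-s^{-1}\log P(\zeta<1)\to I(K)$.
\item[(ii)] If $u\,(1-E[e^{-\theta\zeta}])\to K\theta^\kappa$ for every $\theta>0$, then $u\,P(\zeta>1)\to K/\Gamma(1-\kappa)$.
\end{itemize}
\end{lemma}

The third lemma holds for all $\kappa>0$. For $z<x$, put $R(x,z)=P_W^x[H(z)<\infty]$.

\begin{lemma}[environment estimates]\label{env}
Let $0<p<\kappa$. There are $\delta>0$ and random variables $\xi_k\ge1$, $k\in\mathbb Z$, such that almost surely
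\begin{equation}\label{xi}
e^{V(x)-V(y)}\le\xi_{\lfloor x\rfloor}e^{-\delta(x-y)}\quad\text{for all }y\le x,\qquad\sum_{|k|\le n}\xi_k^p=O(n).
\end{equation}
Moreover, there is an almost surely finite $C_W$ such that, for all $x\ge z+1$,
\begin{equation}\label{back}
R(x,z)\le C_W(1+|x|)^{1/p}e^{-\delta(x-z)},\qquad\cE[R(x,z)]\le Ce^{-c(x-z)}.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{pas}.}\label{secpas}

Let $f(v)=\cE[1/\psi(v)]$ be the annealed Laplace transform of $H(v)$. We shall show that
\begin{equation}\label{main}
-\log f(v)\sim\kappa c_\kappa v\lambda^\kappa\qquad\text{whenever }\lambda\to0\text{ and }v\to\infty .
\end{equation}

\subsubsection{Upper bound on $f$.}

Let $\lambda\to0$. The substitution $y=4\lambda/r$ gives $Z\sim\Gamma(\kappa)(4\lambda)^{-\kappa}$. Hence
$$m:=\int y\,\pi(dy)\sim Z^{-1}\int_0^\infty y^{-\kappa}e^{-2y}dy\sim c_\kappa\lambda^\kappa .$$
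The density of $y\,\pi(dy)/m$ converges to that of $\gamma'/2$, and is dominated by a constant multiple of it. So $\pi(yh_q)/m\to\cE[h_q(\gamma'/2)]=b(q)$. Also $\pi(h_q)\to1$, because $m\to0$. Lemma \ref{key} therefore gives, for each $q<\kappa$,
\begin{equation}\label{moments}
\cE[\psi(v)^q]\le\exp\big(q\,(b(q)+o(1))\,c_\kappa v\lambda^\kappa\big),
\end{equation}
where $o(1)$ does not depend on $v$. The case $q=-1$ is one half of (\ref{main}).

\subsubsection{Lower bound on $f$.}

Take $q=-1$ in (\ref{G}). The Markov property of $Y$ and Chebyshev's inequality give
$$f(v+w)=\pi(G_vG_w)\ge\pi(G_v)\pi(G_w)=f(v)f(w).$$
As $f$ decreases, $f(v)\ge f(\ell)^{\lceil v/\ell\rceil}$ for every fixed $\ell>0$. By stationarity,
$$1-f(\ell)=\cE\int_0^\ell Y_x\,e^{-\int_x^\ell Y}dx=\int_0^\ell\cE\Big[\frac{Y_0}{\varphi_0(x)+Y_0\varphi_1(x)}\Big]dx .$$
As $\lambda\to0$, the solutions $\varphi_0\ge1$ and $\varphi_1$ converge to $1$ and $A$. By dominated convergence,
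\begin{equation}\label{fixed}
\frac{1-f(\ell)}{m\ell}\to a(\ell):=\frac1\ell\int_0^\ell\cE\Big[\frac1{1+\gamma'A(x)/2}\Big]dx .
\end{equation}
Thus $\limsup\,(-\log f(v))/(mv)\le a(\ell)$ when $\lambda\to0$ and $v\to\infty$. By Statement \ref{duf}, $a(\ell)$ decreases to $b(-1)=\kappa$ as $\ell\to\infty$. This proves (\ref{main}).

\subsubsection{Conclusion.}

For the speedup, fix $\theta>0$ and put
\begin{equation}\label{scales}
T=(v/u)^{1/\kappa},\qquad s=u^{1/(1-\kappa)},\qquad\lambda=\theta s/T,\qquad\text{so that}\quad v\lambda^\kappa=\theta^\kappa s .
\end{equation}
The hypothesis $u\ll v^{1-\kappa}$ says that $s\ll v$, that is, $\lambda\to0$. By (\ref{main}), Lemma \ref{taub}(i) applies to $\zeta=H(v)/T$ with $K=\kappa c_\kappa$, and gives (\ref{pas1}).

For the slowdown, put $T=(vu)^{1/\kappa}$ and $\lambda=\theta/T$. Then $v\lambda^\kappa=\theta^\kappa/u\to0$, so (\ref{main}) reads $u(1-f(v))\to\kappa c_\kappa\theta^\kappa$. Lemma \ref{taub}(ii), with $\zeta=H(v)/T$, gives (\ref{pas2}).

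\subsection{Proof of Theorem \ref{as}.}

Let $0<\eps<1$, $v>0$ and $v'=(1+\eps)v$. The strong Markov property at $H(v')$ gives
\begin{equation}\label{sand1}
P_W[H(v')<t]-R(v',v)\le P_W[X_t>v]\le P_W\Big[\sup_{r\le t}X_r>v\Big]\le P_W[H(v)<t],
\end{equation}
\begin{equation}\label{sand2}
P_W[H(v)>t]=P_W\Big[\sup_{r\le t}X_r<v\Big]\le P_W[X_t<v]\le P_W[H(v')>t]+R(v',v).
\end{equation}
We average over $W$, and use $\cE[R(v',v)]\le Ce^{-c\eps v}$.

For the speedup, take $v=t^\kappa u$. The condition $u\ll t^{1-\kappa}$ is then equivalent to $s\ll v$, so the error term is negligible. We apply (\ref{pas1}) to $(u,v)$ and to $((1+\eps)u,v')$, and let $\eps\to0$.

For the slowdown, take $v=t^\kappa/u$. The error term is $o(1/u)$ when $\log u\ll v$. We apply (\ref{pas2}) to $(u,v)$ and to $(u/(1+\eps),v')$, and let $\eps\to0$. For the supremum, the equality in (\ref{sand2}) is enough.

\subsection{Proof of the lemmas.}\label{lemmas}

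\subsubsection{Proof of Lemma \ref{key}.}

We may assume $q\neq0$. Write
$$h(y)=h_q(y)=\frac1{\Gamma(\kappa)}\int_0^\infty(r+2y)^q\,r^{\kappa-q-1}e^{-r}dr .$$
This function solves Kummer's equation. Indeed, differentiating under the integral, for $y>0$,
$$\frac y2h''+\Big(\frac{1-\kappa}2-y\Big)h'+qh=-\frac q{\Gamma(\kappa)}\int_0^\infty\frac{d}{dr}\Big[(r+2y)^{q-1}r^{\kappa-q}e^{-r}\Big]dr=0 .$$
After multiplication by $y$, this becomes
\begin{equation}\label{kummer}
\cL h+qyh=2\lambda h'.
\end{equation}
By It\^o's formula,
$$d\big(\psi^qh(Y)\big)=2\lambda\,\psi^qh'(Y)\,dx+\psi^q\,Yh'(Y)\,dW .$$
Since $|yh'|\le|q|h\le C(1+y)$, the moment bounds on $\pi$ and $\psi$ show that the stochastic integral is a martingale, and that all the expectations below are finite. By (\ref{G}), the function $F(v)=\cE[\psi(v)^qh(Y_v)]$ is absolutely continuous, with
$$F(v)=\pi(G_vh),\qquad F'(v)=2\lambda\,\pi(G_vh').$$

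If $0<q<\kappa$, then $h$ is increasing and concave, so $h'/h$ decreases. If $q<0$, then $h$ is decreasing, and log-convex as a mixture of log-convex functions, so $h'/h$ increases. In both cases $G_v$ varies in the same direction as $h$, and in the direction opposite to $h'/h$.

Chebyshev's inequality for $G_v$ and $h'/h$, under the probability $h\pi/\pi(h)$, now gives
$$F'(v)\le\omega F(v),\qquad\omega=\frac{2\lambda\,\pi(h')}{\pi(h)} .$$
Chebyshev's inequality for $G_v$ and $h$, under $\pi$, then gives
$$\cE[\psi(v)^q]=\pi(G_v)\le\frac{F(v)}{\pi(h)}\le\frac{F(0)\,e^{\omega v}}{\pi(h)}=e^{\omega v}.$$
Finally $\pi(\cL h)=0$ by stationarity, so (\ref{kummer}) yields $2\lambda\,\pi(h')=q\,\pi(yh)$. The lemma follows.

\subsubsection{Proof of Lemma \ref{taub}.}

(i) This is the G\"artner-Ellis argument \cite[\S2.3]{DZ}. We have $P(\zeta<1)\le e^{\theta s}E[e^{-\theta s\zeta}]$ and $\sup_\theta(K\theta^\kappa-\theta)=I(K)$, which gives one bound.

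For the other, fix $0<\eta<1/2$ and choose $\theta$ such that $K\kappa\theta^{\kappa-1}=1-\eta$. Let $Q$ be the probability with density proportional to $e^{-\theta s\zeta}$. For $|r|<\theta$,
$$s^{-1}\log E_Q\big[e^{rs(\zeta-1+\eta)}\big]\to K\theta^\kappa-K(\theta-r)^\kappa-r(1-\eta),$$
and this limit is $O(r^2)$ as $r\to0$. Markov's inequality, with small $r$ of either sign, gives $Q(1-2\eta<\zeta<1)\to1$. Hence
$$P(\zeta<1)\ge(1-o(1))\,e^{\theta s(1-2\eta)}E[e^{-\theta s\zeta}].$$
As $\eta\to0$, the rate $K\theta^\kappa-\theta(1-2\eta)$ tends to $I(K)$.

(ii) The measure $uP(\zeta>x)\,dx$ on $(0,\infty)$ has Laplace transform $u(1-E[e^{-\theta\zeta}])/\theta$. This tends to $K\theta^{\kappa-1}$, which is the transform of $Kx^{-\kappa}dx/\Gamma(1-\kappa)$. By the continuity theorem for Laplace transforms of measures \cite[\S XIII.1]{Fel}, the masses of bounded intervals converge. By monotonicity, $\eta\,uP(\zeta>1)$ lies between the masses of $[1,1+\eta]$ and $[1-\eta,1]$. It remains to let $\eta\to0$.

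\subsubsection{Proof of Lemma \ref{env}.}

Choose $\delta>0$ such that $\kappa':=\kappa-2\delta>p$. Set
$$\log\xi_k=\sup\{W_{\kappa'}(x)-W_{\kappa'}(y):\ y\le x,\ k\le x\le k+1\}.$$
The first part of (\ref{xi}) holds by definition. The variable $\log\xi_0$ is at most $\sup_{y\le0}(-W_{\kappa'}(y))$, which is exponential with parameter $\kappa'$, plus the oscillation of $W_{\kappa'}$ on $[0,1]$. These two terms are independent, so $\cE[\xi_0^p]<\infty$. The sequence $(\xi_k)$ is stationary, and the ergodic theorem gives the second part of (\ref{xi}).

Next, $R(x,z)=\int_x^\infty e^V/\int_z^\infty e^V$, and the denominator is at least $\min_{[z,z+1]}e^V$. Thus
$$R(x,z)\le\int_x^\infty\xi_{\lfloor y\rfloor}e^{-\delta(y-z-1)}dy\le e^{-\delta(x-z-2)}\sum_{j\ge0}e^{-\delta j}\xi_{\lfloor x\rfloor+j}.$$
The first bound in (\ref{back}) follows from $\xi_k=O((1+|k|)^{1/p})$. The second follows from $R\le R^{p\wedge1}$ and the subadditivity of $r\mapsto r^{p\wedge1}$.

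\section{Quenched slowdown.}\label{secqsl}

\subsection{Preliminary statements.}

In this section $\kappa>0$ is arbitrary. If $F$ is $C^1$ and $e^{-V}F'$ is locally Lipschitz, then $F(X_t)-\int_0^t\cG F(X_r)\,dr$ is a local martingale under $P_W^x$. This is It\^o's formula for $F\circ A^{-1}$, followed by the usual time change. We apply it to one function for each bound. Put
$$\alpha=\nu\vee\frac\kappa{\kappa+1},\qquad\beta=1-\frac\alpha\kappa .$$
Then $\beta$ is the limit claimed in Theorem \ref{qsl}, and $\beta\le\alpha<1\wedge\kappa$. Since $P_W[H(t^\nu)>t]\le P_W[X_t<t^\nu]$, it suffices to bound the second probability from above and the first from below.

\subsection{Upper bound.}

Fix $p\in(\alpha,\kappa)$, and take $\delta$ and $\xi_k$ from Lemma \ref{env}. Let $n=2t^\alpha$, and let $\tau$ be the exit time from $(-n,n)$. Since $t^\nu\le n/2$,
\begin{equation}\label{three}
P_W[X_t<t^\nu]\le P_W[\tau>t]+R(0,-n)+R(n,n/2).
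\end{equation}
By (\ref{back}), the last two terms are at most $\exp(-ct^\alpha)$ for large $t$. For the first term, set
$$M(x)=\int_{-\infty}^xe^{V(x)-V(y)+\delta(x-y)/2}\,dy\le\frac2\delta\,\xi_{\lfloor x\rfloor}.$$
By (\ref{xi}), almost surely,
$$\max_{[-n,n]}M=O(n^{1/p}),\qquad\int_0^nM=O\big(n^{1/(p\wedge1)}\big)=o(t).$$
Let $\mu=\delta/(4\max_{[-n,n]}M)$ and $F(x)=\exp(2\mu\int_x^nM)$. Since $(e^{-V}M)'=e^{-V}(1+\delta M/2)$, we have on $[-n,n]$
$$\cG F=-\mu F\Big(1+\frac\delta2M-2\mu M^2\Big)\le-\mu F,\qquad F\ge1 .$$
So $e^{\mu r}F(X_r)$, stopped at $\tau$, is a supermartingale. For large $t$ this gives
$$P_W[\tau>t]\le e^{-\mu t}F(0)\le e^{-\mu t/2}\le\exp\big(-c\,t^{1-\alpha/p}\big),$$
where $c$ depends on $W$. As $1-\alpha/p<\beta\le\alpha$, (\ref{three}) shows that the lower limits in Theorem \ref{qsl} are at least $1-\alpha/p$. We let $p$ increase to $\kappa$.

\subsection{Lower bound.}

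We first show that, for $x_1<x_2<x_3$ and $B=\int_{x_1}^{x_2}e^{-V}\int_{x_2}^{x_3}e^V$,
\begin{equation}\label{hardy}
P_W^{x_1}[H(x_3)>t]\ge e^{-t/(2B)} .
\end{equation}
For $x\le x_3$, let
$$F(x)=\int_x^{x_3}e^{V(y)}\Big(\int_{-\infty}^y\mathbf 1_{[x_1,x_2]}(z)\,e^{-V(z)}dz\Big)dy .$$
Then $0=F(x_3)\le F\le F(x_1)$, and $F\ge F(x_2)=B$ on $[x_1,x_2]$. Hence
$$\cG F=-\tfrac12\mathbf 1_{[x_1,x_2]}\ge-F/(2B).$$
So $e^{r/(2B)}F(X_r)$, stopped at $H(x_3)$, is a submartingale. Therefore $F(x_1)\le e^{t/(2B)}F(x_1)P_W^{x_1}[H(x_3)>t]$, which is (\ref{hardy}).

We now look for a large $B$. Fix $p>\kappa$, and for a large integer $n$ define $L$ by $e^{\kappa L/2}=n^{1/p}$. Take $x_2=x_1+1$ and $x_3=x_1+L+1$. By Jensen's inequality,
$$\log B\ge\int_0^1\big(V(x_1+L+r)-V(x_1+r)\big)\,dr .$$
The right side is Gaussian, with mean $-\kappa L/2$ and variance $L-1/3$. It exceeds $\kappa L/2$ with probability $e^{-(1+o(1))\kappa^2L/2}=n^{-\kappa/p+o(1)}$. Each of $[0,n]$ and $[-n,0]$ contains $\lfloor n/(L+1)\rfloor$ intervals of length $L+1$ with disjoint interiors, and these give independent trials. The probability that they all fail is at most $\exp(-n^{1-\kappa/p+o(1)})$, which is summable. So almost surely, for large $n$, both $[0,n]$ and $[-n,0]$ contain a triple with $B\ge n^{1/p}$.

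Let $n=\lfloor t^\alpha\rfloor$. Choose such a triple in $[0,n]$ if $\alpha=\nu$, and in $[-n,0]$ otherwise. In both cases $x_3\le t^\nu$, so
$$P_W[H(t^\nu)>t]\ge P_W[H(x_1)<H(t^\nu)]\,\exp\big(-tn^{-1/p}\big).$$
If $\alpha=\nu$, the first factor equals $1$. Otherwise $\alpha=\beta$, and for large $t$ the first factor is at least
$$\int_0^1e^V\Big/\int_{-n}^1e^V\ge e^{-\kappa n}\ge\exp(-\kappa t^\beta),$$
because $V(x)/x\to-\kappa/2$ as $x\to-\infty$. As $1-\alpha/p>\beta$, the upper limits in Theorem \ref{qsl} are at most $1-\alpha/p$. Letting $p$ decrease to $\kappa$ completes the proof.

\section{Quenched speedup.}\label{secqs}

\subsection{Preliminary statements.}

Here again $0<\kappa<1$. Let $\Lambda(\lambda,v)=-\log E_W[e^{-\lambda H(v)}]=\log\psi(v)$. This quantity increases in both variables.

\begin{lemma}\label{conc}
For each $\eps\in(0,1)$ there are $c,\lambda_0>0$ such that, for all $v>0$ and $\lambda\le\lambda_0$,
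\begin{equation}\label{dev}
\cP\Big(\Big|\frac{\Lambda(\lambda,v)}{c_\kappa v\lambda^\kappa}-1\Big|>\eps\Big)\le2e^{-cv\lambda^\kappa}.
\end{equation}
Moreover, outside a single $\cP$-null set, $\Lambda(\lambda,v)\sim c_\kappa v\lambda^\kappa$ whenever $\lambda\to0$, $v\to\infty$ and $v\lambda^\kappa\gg\log\log v$.
\end{lemma}

\textbf{Proof:} Choose $q\in(0,\kappa)$ such that $b(q)<1+\eps$ and $b(-q)>1-\eps$. Markov's inequality and (\ref{moments}), applied to $q$ and to $-q$, give (\ref{dev}).

Consider the pairs $\lambda=(1+\eps)^{-j}\le\lambda_0$, $v=(1+\eps)^i$, with integers $i,j\ge2$, that satisfy $cv\lambda^\kappa\ge3\log i$. There are $O(i)$ of them for each $i$, and for each one the bound (\ref{dev}) is at most $2i^{-3}$. By the Borel-Cantelli lemma, the event in (\ref{dev}) occurs for finitely many of these pairs. Since $\log i\sim\log\log v$, a point $(\lambda,v)$ in the stated regime eventually has its neighbors in the grid among these pairs. We conclude by the monotonicity of $\Lambda$, letting $\eps\to0$ along a sequence.

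\subsection{Proof of Theorem \ref{pqs}.}

Define $T$, $s$ and $\lambda$ by (\ref{scales}). If $s\gg\log\log v$, Lemma \ref{conc} shows that almost surely
\begin{equation}\label{qlap}
s^{-1}\Lambda(\theta s/T,v)\to c_\kappa\theta^\kappa\qquad\text{for every }\theta>0 .
\end{equation}
Lemma \ref{taub}(i), applied under $P_W$ to $\zeta=H(v)/T$, gives the limit $I(c_\kappa)=C_3$.

In general, every sequence of times going to infinity has a subsequence $(t_n)$ with $s(t_n)\ge n$. Along it, (\ref{dev}) and the Borel-Cantelli lemma give (\ref{qlap}) almost surely for all rational $\theta$, hence for all $\theta$ by monotonicity. So the limit $C_3$ holds almost surely along the subsequence. This proves convergence in probability.

\subsection{Quenched speedup for the diffusion.}

Take $v=t^\kappa u$ in (\ref{sand1}). Then $s\ll v$ and $\log\log v\sim\log\log t$. By (\ref{back}), almost surely $R(v',v)\le e^{-\delta\eps v/2}$ for large $t$, which is negligible. We apply Theorem \ref{pqs} to $(u,v)$ and to $((1+\eps)u,v')$, and let $\eps\to0$. This proves Theorem \ref{qs}.

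\section{Necessity of the two hypotheses.}

\subsection{Proof of Proposition \ref{sharp}(a).}

The proof rests on the strict inequality $C_1<C_3$. Fix $C'\in(C_1,C_3)$ and $c_0\le1/(2C_3)$. Let $t_n=e^{n^2}$, $v_n=t_n^\kappa u(t_n)$ and $w_n=(1+\eps)v_n$. Then $s_n:=u(t_n)^{1/(1-\kappa)}\le(\log n)/C_3$, and $w_{n-1}/t_n^\kappa$ decays exponentially in $n$. For large $n$, the variables
$$p_n=P_W^{2w_{n-1}}\big[H(w_n)<H(w_{n-1})\wedge(1-\eps)t_n\big]$$
are independent, because $p_n$ depends only on the increments of $W$ in $[w_{n-1},w_n]$. If $\eps$ is small, translation invariance, (\ref{back}) and (\ref{pas1}) give, for large $n$,
$$\cE[p_n]\ge\bP[H(w_n)<(1-\eps)t_n]-Ce^{-cw_{n-1}}\ge2e^{-C's_n}.$$
Since $p_n\le1$, we get $\cP(p_n>e^{-C's_n})\ge e^{-C's_n}\ge1/n$. So almost surely $p_n>e^{-C's_n}$ infinitely often.

By (\ref{pas2}), the series $\sum_n\bP[H(2w_{n-1})>\eps t_n]$ converges. Hence $P_W[H(2w_{n-1})\le\eps t_n]\to1$ almost surely. By the Markov property, (\ref{sand1}) and (\ref{back}), for infinitely many $n$,
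$$P_W[H(v_n)<t_n]\ge P_W[X_{t_n}>v_n]\ge\tfrac12p_n-R(w_n,v_n)\ge\tfrac14e^{-C's_n}.$$
As $C'<C_3$, this rules out the almost sure limit $C_3$.

\subsection{Proof of Proposition \ref{sharp}(b).}

Let $g(x)=\lambda\int_0^\infty e^{-\lambda t}P_W^x[X_t<0]\,dt$. This is a resolvent, so it is $C^1$. By the Markov property,
$$g(x)=1-(1-g(0))\psi(x)\quad(x\le0),\qquad g(x)=g(0)E_W^x[e^{-\lambda H(0)}]\quad(x\ge0).$$
Matching the derivatives at $0$ gives $g(0)=Y_0/(Y_0+Y^*)$, where $Y^*$ is the variable $Y_0$ associated with the potential $V(-x)$. It is independent of $Y_0$, and its law is (\ref{pi}) with $-\kappa$ in place of $\kappa$. So $\cP(Y^*<y)\ge cy^\kappa$ for $2\lambda\le y\le1$. For small $\lambda$ this gives
$$\lambda\int_0^\infty e^{-\lambda t}\,\bP(X_t<0)\,dt\ge\frac12\cP(Y^*<Y_0)\ge c\lambda^\kappa\int_{2\lambda}^1\frac{dy}y=c\lambda^\kappa\log\frac1{2\lambda}.$$
If (\ref{as2}) held with $t^\kappa/u\le c_0\log t$, we would have $\bP(X_t<0)\le2C_2c_0t^{-\kappa}\log t$ for large $t$. The left side above would then be at most $Cc_0\lambda^\kappa\log(1/\lambda)$ for small $\lambda$, with $C$ independent of $c_0$. This is a contradiction when $c_0$ is small.

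\medskip
\textbf{Remark:} For the supremum too, the condition $u\ll t^\kappa$ cannot be dropped. If $t^\kappa/u$ is a constant $\ell$, then (\ref{fixed}) and Lemma \ref{taub}(ii) give the limit $C_2\,a(\ell)/\kappa$, which is larger than $C_2$.

\end{document}
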